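\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def \N {\mathbb{N}}
\def \Z {\mathbb{Z}}
\def \Q {\mathbb{Q}}
\def \P {\mathcal{P}}
\def \ep {\epsilon}

\begin{document}

\title[A system without multiply minimal points]{An elementary construction of a system without multiply minimal points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Furstenberg asked whether every system $(X,T)$ has a point $x$ for which
$(x,\ldots,x)$ is minimal under $T\times T^2\times\cdots\times T^d$. Huang, Shao
and Ye gave a minimal weakly mixing counterexample, in which every $(x,x)$ is
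transitive but not minimal under $T\times T^2$. Their proof rests on arithmetic
lattices and Ratner's theorems.

A short self-contained proof of their theorem is given here. It uses only
compactness, a greedy packing and Markov's inequality, and it yields the
transitivity of all diagonal points for every $d$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, a {\em system} $(X,T)$ consists of a compact metric space and a
homeomorphism of it, and $\N=\{1,2,\ldots\}$. A point with dense orbit is a
{\em transitive point}. The system is {\em transitive} if it has such a point,
{\em minimal} if all its points are transitive, and {\em weakly mixing} if
$(X\times X,T\times T)$ is transitive. A point is {\em minimal} if its orbit
closure is a minimal system. For $d\in\N$ we write
$$x^{(d)}=(x,\ldots,x),\qquad T^{(d)}=T\times\cdots\times T,\qquad
\tau_d=T\times T^2\times\cdots\times T^d.$$

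\medskip
By the multiple Birkhoff recurrence theorem \cite{FW}, each system has a point $x$
such that $x^{(d)}$ is recurrent under $\tau_d$. Furstenberg \cite[Page 231]{F81}
asked whether, for $d\ge 2$, one can even make $x^{(d)}$ a minimal point of
$\tau_d$. Such an $x$ is called {\em multiply minimal}. All points have this
property in distal systems, in doubly minimal systems \cite{AM85}, and in a
proximal extension of an odometer constructed by Lin and Ouyang \cite{LO}.
Nevertheless Huang, Shao and Ye \cite{HSY} proved that the answer is negative.

\medskip
\noindent{\bf Theorem A} (Huang--Shao--Ye){\bf :} {\it There exists a minimal
weakly mixing system $(X,T)$ such that, for every $x\in X$, the point $(x,x)$ is
transitive and not minimal in $(X\times X,T\times T^2)$. In particular no point of
$X$ is multiply minimal.}

\medskip
Their example is the time-one map of a horocycle flow, and their proof is the only
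one we know of (see \cite{G26} for a recent discussion of the result). It uses the
co-compactness of the unit group of a quaternion division algebra, the description
of its commensurator, a theorem of Glasner and Weiss on minimal points in products
of horocycle systems, and Ratner's theorems on joinings, measure classification and
equidistribution.

Here we prove Theorem A from first principles. One idea is kept from \cite{HSY}: if
$T$ is conjugate to $T^2$, then $T\times T^2$ is conjugate to $T\times T$, which is
not minimal unless $X$ is a point. In \cite{HSY} the conjugacy comes from the
geodesic flow. We get it by letting $T$ be the action of $z\mapsto z+1$ on a
subshift over the affine group of $\Q$. It then remains to make all diagonal points
transitive. This is a countable list of requirements, and we meet them one at a
time by shrinking the subshift.

\medskip
The shrinking follows a known scheme, in which one prescribes patterns along a
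maximal packing and checks that the new subshift is again strongly irreducible. It
goes back to Frisch and Tamuz \cite{FT} and to Frisch, Tamuz and Vahidi Ferdowsi
\cite{FTV}; see also \cite{GTWZ}. The closest work is that of Frisch, Seward and
Zucker \cite[Section 2]{FSZ}, who use the scheme to make a subgroup act minimally
(their theorem was extended by Bernshteyn and Frisch \cite{BF}). The case $d=1$ of
Proposition \ref{prop-step} is essentially theirs, and the two claims in its proof
are modelled on their arguments. To reach $d\ge2$ we replace their single pattern
by a family of sparse patterns, one of which always fits between those already
placed.

\medskip
Section 2 contains the whole proof, which does not rely on any of the results
quoted above. It consists of a lemma on finite sets of integers (Subsection 2.2),
the shrinking step (Subsection 2.3) and a nested intersection (Subsection 2.4).

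\section{Multiple recurrence in subshifts over the affine group}

Theorem A will be deduced from the following stronger statement.

\begin{thm}\label{thm-main}
There is a system $(X,T)$ with more than one point such that
\begin{enumerate}
\item $T$ is conjugate to $T^k$ for every $k\in\N$;
\item $x^{(d)}$ is a transitive point of $(X^d,\tau_d)$ for every $x\in X$ and
every $d\in\N$.
\end{enumerate}
\end{thm}

\subsection{Subshifts over the affine group}\
\medskip

Let $G$ be the countable group of maps $z\mapsto az+b$ with $a,b\in\Q$ and $a>0$,
under composition, and let $e$ be its identity. Write $a(g)$ for the slope of $g$,
and $t^b$ for the translation $z\mapsto z+b$. Then
\begin{equation}\label{eq-rel}
g\,t^b=t^{a(g)b}g\qquad (g\in G,\ b\in\Q).
\end{equation}

Enumerate $G=\{g_1,g_2,\ldots\}$, and let $|g|$ be the least value of
$i_1+\cdots+i_n$ over all expressions $g=g_{i_1}^{\pm1}\cdots g_{i_n}^{\pm1}$ with
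$n\ge0$. Then $\rho(g,h)=|gh^{-1}|$ is a right-invariant metric on $G$. The closed
ball of radius $s$ about $g$ is $F_sg$, where $F_s=\{f:|f|\le s\}$ is finite. Two
subsets of $G$ are {\em $s$-apart} if their distance is greater than $s$.

The group $G$ acts on $\{0,1\}^G$ by $(gx)(h)=x(hg)$, and we put
$$Tx=t^1x.$$
A {\em subshift} is a non-empty closed $G$-invariant subset of $\{0,1\}^G$. A
{\em cylinder} is a subset of $\{0,1\}^G$ obtained by fixing finitely many
coordinates. If the coordinates fixed by a cylinder $U$ lie in $F_s$, then whether
$gx\in U$ depends only on the restriction of $x$ to $F_sg$.

\begin{de}
A subshift $Z$ is {\em $s$-irreducible} if, for every finite or countable family
of pairwise $s$-apart sets $A_j\subset G$ and all $x_j\in Z$, some $x\in Z$ agrees
with $x_j$ on $A_j$ for every $j$. It is {\em strongly irreducible} if it is
$s$-irreducible for some $s$, and hence for all larger $s$.
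\end{de}

The full shift $\{0,1\}^G$ is strongly irreducible.

\subsection{A lemma on arithmetic progressions}\
\medskip

Fix $d,r\in\N$ and put $C=d^2r+1$.

\begin{de}
An {\em $(\ep,N)$-template} is a set of integers $B\subset[-CN,CN]$, together with
a partition $B=B_1\sqcup\cdots\sqcup B_d$, such that
\begin{enumerate}
\item[(a)] distinct elements of $B$ differ by at least $r$;
\item[(b)] $|B|\le\ep N$;
\item[(c)] for every integer $m\in[-N,N]$ there is $n\in\N$ with $m+kn\in B_k$ for
all $1\le k\le d$.
\end{enumerate}
\end{de}

\begin{lem}\label{lem-template}
For every $\ep>0$ there is $N\in\N$ such that each $D\subset\Z$ with $|D|\le N/2$
is disjoint from some $(\ep,N)$-template.
\end{lem}

\begin{proof}
Choose an integer $H>d$ with $\delta:=H^{-r}\le\ep/(6Cd)$, and then $N$ with
\begin{equation}\label{eq-N}
(2N+1)(1-\delta^d)^{N/2}<1/2.
\end{equation}
Let $\xi_i$, $i\in\Z$, be independent and uniformly distributed on
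$\{0,\ldots,H-1\}$. Given $D$, let $B_k$ ($1\le k\le d$) be the set of integers
$i\in[-CN,CN]\setminus D$ such that
$$(\xi_i,\xi_{i+1},\ldots,\xi_{i+r-1})=(k,0,\ldots,0).$$
These sets are disjoint, and their union $B$ satisfies (a). The expectation of
$|B|$ is at most $3CNd\delta\le\ep N/2$, so by Markov's inequality (b) fails with
probability at most $1/2$.

Fix an integer $m\in[-N,N]$, and let $n_j=r(dj+1)$ for $0\le j<N$. The $dN$
integers $m+kn_j$ lie in $[-CN,CN]$ and are congruent modulo $r$. They are
distinct, since $k(dj+1)\equiv k\pmod d$. Hence for at least $N/2$ values of $j$,
none of $m+n_j,\ldots,m+dn_j$ is in $D$. For these $j$ the events
$$\{m+kn_j\in B_k\ \text{ for all }1\le k\le d\}$$
have probability $\delta^d$. They involve disjoint sets of the variables $\xi_i$,
so they are independent. Summing over $m$ and using \eqref{eq-N}, we see that (c)
fails with probability less than $1/2$. Thus some outcome is a template.
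\end{proof}

\subsection{Prescribing one visit for all diagonal points}\
\medskip

\begin{prop}\label{prop-step}
Let $Z$ be a strongly irreducible subshift, and let $U_1,\ldots,U_d$ be cylinders,
each meeting $Z$. Then there is a strongly irreducible subshift $Y\subset Z$ such
that for every $y\in Y$ there is $n\in\N$ with
$$T^ny\in U_1,\quad T^{2n}y\in U_2,\quad\ldots,\quad T^{dn}y\in U_d.$$
\end{prop}

\begin{proof}
Take $s$ such that $Z$ is $s$-irreducible and the coordinates fixed by the $U_k$
lie in $F_s$. Take $r\in\N$ such that $t^i\notin F_{3s}$ whenever $|i|\ge r$, and
put $C=d^2r+1$. Take $L\in\N$ such that
\begin{equation}\label{eq-L}
La(f)\in\Z\quad\text{and}\quad (a(f)+1)C\le L\qquad\text{for all }f\in F_{3s}.
\end{equation}
Finally put $\ep=1/(4L^2|F_{3s}|)$, and let $N$ be given by Lemma
\ref{lem-template}.

A {\em tile} is a pair $(g,B)$, where $g\in G$ and $B$ is an $(\ep,N)$-template.
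Its {\em marks} are the elements $t^ig$ with $i\in B$, and its {\em support} is
the union of the balls of radius $s$ about its marks. A point $x$ {\em obeys} the
tile if
$$t^igx\in U_k\qquad\text{for all }1\le k\le d\text{ and }i\in B_k.$$
This depends only on the restriction of $x$ to the support. By (a) and the choice
of $r$, the balls forming the support are pairwise $s$-apart. Since $Z$ is
invariant, meets each $U_k$ and is $s$-irreducible, every tile is obeyed by some
point of $Z$.

Two tiles $(g,B)$ and $(g',B')$ {\em conflict} if
\begin{enumerate}
\item[(i)] their supports are not $s$-apart, or
\item[(ii)] $g'=t^mg$ for some integer $m\in[-N,N]$.
\end{enumerate}
In particular each tile conflicts with itself. There are finitely many templates,
and the relation is invariant under the translations $(g,B)\mapsto(gh,B)$. So each
tile conflicts with only finitely many tiles, and there is $\ell$ such that the
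union of the supports of any two conflicting tiles has diameter at most $\ell$.

A {\em packing} is a set of tiles in which no two distinct members conflict. Every
packing extends greedily to a maximal one, and a packing is maximal exactly when
every tile conflicts with one of its members. Define
$$Y=\{y\in Z:\ y\text{ obeys all tiles of some maximal packing}\}.$$
The supports in a packing are pairwise $s$-apart, so $Y\ne\emptyset$ by
$s$-irreducibility. If $y$ obeys $(g,B)$, then $hy$ obeys $(gh^{-1},B)$, so $Y$ is
invariant. Being a maximal packing is a conjunction of conditions each involving
finitely many tiles. Hence the pairs $(y,\P)$, where $y\in Z$ obeys the maximal
packing $\P$, form a compact set in the product topology, and its projection $Y$
is closed. Thus $Y$ is a subshift.

\medskip
\noindent{\bf Claim 1:} {\it Every maximal packing $\P$ contains a tile
$(t^{-m},B)$ with $m\in\Z\cap[-N,N]$.}

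\medskip
Let $D$ be the set of integers $i\in[-CN,CN]$ such that $t^i$ is at distance at
most $3s$ from a mark of a tile of $\P$. For $i\in D$ there are $f\in F_{3s}$,
$(g,B)\in\P$ and $i'\in B$ with $t^{i'}g=ft^i$, and these data determine $i$. By
\eqref{eq-rel} and \eqref{eq-L},
$$g=t^bf,\qquad\text{where } b=a(f)i-i'\in\tfrac1L\Z\cap[-LN,LN].$$
Fix $f$. If two distinct tiles of $\P$ have this form and their values of $b$ are
congruent modulo $1$, then by (ii) these values differ by more than $N$. So each
of the $L$ classes modulo $1$ accounts for at most $2L$ tiles. By (b),
$$|D|\le|F_{3s}|\cdot2L^2\cdot\ep N=N/2.$$
Lemma \ref{lem-template} gives a template $B'$ disjoint from $D$. The support of
$(e,B')$ is then $s$-apart from the support of every tile of $\P$. By maximality
$(e,B')$ conflicts with a tile of $\P$, and it can only do so through (ii). This
proves Claim 1.

\medskip
By Claim 1, each $y\in Y$ obeys a tile $(t^{-m},B)$ with $m\in\Z\cap[-N,N]$. For
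the $n$ given by (c) we get, as required,
$$T^{kn}y=t^{m+kn}t^{-m}y\in U_k\qquad(1\le k\le d).$$

\medskip
\noindent{\bf Claim 2:} {\it $Y$ is $3(s+\ell)$-irreducible.}

\medskip
Let the sets $A_j$ be pairwise $3(s+\ell)$-apart, and let $y_j\in Y$ obey the
maximal packing $\P_j$. The closed $(s+\ell)$-neighborhoods $A_j^+$ of the $A_j$
are pairwise $(s+\ell)$-apart. From each $\P_j$ keep the tiles whose support lies
in $A_j^+$. By the choice of $\ell$, the kept tiles together form a packing. Extend
it to a maximal packing $\P$.

Call a tile {\em near} $A_j$ if its support is not $s$-apart from $A_j$. Suppose
that $\theta\in\P$ is near $A_j$. It conflicts with some $\theta'\in\P_j$, and the
supports of both tiles lie in $A_j^+$. So $\theta'$ was kept, and $\theta=\theta'$
because $\P$ is a packing. Hence $y_j$ obeys $\theta$.

Let $A_j'\subset A_j^+$ be the union of $A_j$ and the supports of the tiles of
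$\P$ near $A_j$. The sets $A_j'$ and the supports of the remaining tiles of $\P$
are pairwise $s$-apart. So there is $y\in Z$ which agrees with $y_j$ on each
$A_j'$ and obeys each remaining tile. Then $y$ obeys all of $\P$, and so $y\in Y$.
This proves Claim 2 and the proposition.
\end{proof}

\subsection{Proof of Theorem A}\
\medskip

\begin{proof}[Proof of Theorem \ref{thm-main}]
List all finite tuples of cylinders in a sequence, starting with the pair
$(\{x:x(e)=0\},\{x:x(e)=1\})$. Let $X_0=\{0,1\}^G$. If every cylinder of the
$j$-th tuple meets $X_{j-1}$, let $X_j\subset X_{j-1}$ be the subshift given by
Proposition \ref{prop-step} for this tuple. Otherwise let $X_j=X_{j-1}$. By
compactness $X=\bigcap_jX_j$ is a subshift. It meets both cylinders of the first
tuple, so it has more than one point.

Let $\psi_k\in G$ be the map $z\mapsto kz$. It acts on $X$ as a homeomorphism, and
$\psi_kT=T^k\psi_k$ by \eqref{eq-rel}. This gives (1).

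If cylinders $U_1,\ldots,U_d$ all meet $X$, then they meet every $X_j$, so the
proposition was applied to them. Hence for every $x\in X$ the $\tau_d$-orbit of
$x^{(d)}$ enters $U_1\times\cdots\times U_d$. This gives (2).
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $(X,T)$ be given by Theorem \ref{thm-main}. It is minimal by (2) with $d=1$.
By (1), $\tau_d$ is conjugate to $T^{(d)}$. Since $\tau_2$ is transitive, so is
$T\times T$; that is, $(X,T)$ is weakly mixing.

Let $d\ge2$. The diagonal is a proper closed $T^{(d)}$-invariant subset of $X^d$,
so neither $T^{(d)}$ nor $\tau_d$ is minimal. By (2), the $\tau_d$-orbit closure of
every $x^{(d)}$ is $X^d$. Therefore $x^{(d)}$ is transitive and not minimal.
\end{proof}

\begin{rem}
In \cite[Theorem 2.1]{HSY} the horocycle example is shown to satisfy the same
conclusion for $T^p\times T^q$, whenever $p\ne q$ are coprime. Our argument says
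nothing about horocycle flows, but our system has this property too, for all
$p\ne q$ in $\N$. Indeed, projecting (2) to the coordinates $p$ and $q$ shows that
every $(x,x)$ is transitive under $T^p\times T^q$. By (1) this map is conjugate to
$T\times T$, so it is not minimal.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AM85} J. Auslander and N. Markley, \textit{Graphic flows and multiple
disjointness}, Trans. Amer. Math. Soc. 292 (1985), 483--499.

\bibitem{BF} A. Bernshteyn and J. Frisch, \textit{Flows with minimal subdynamics},
arXiv:2509.03139.

\bibitem{FSZ} J. Frisch, B. Seward and A. Zucker, \textit{Minimal subdynamics and
minimal flows without characteristic measures}, arXiv:2203.04875.

\bibitem{FT} J. Frisch and O. Tamuz, \textit{Symbolic dynamics on amenable groups:
the entropy of generic shifts}, Ergodic Theory Dynam. Systems 37 (2017),
1187--1210.

\bibitem{FTV} J. Frisch, O. Tamuz and P. Vahidi Ferdowsi, \textit{Strong
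amenability and the infinite conjugacy class property}, Invent. Math. 218 (2019),
833--851.

\bibitem{F81} H. Furstenberg, \textit{Poincar\'e recurrence and number theory},
Bull. Amer. Math. Soc. 5 (1981), 211--234.

\bibitem{FW} H. Furstenberg and B. Weiss, \textit{Topological dynamics and
combinatorial number theory}, J. Analyse Math. 34 (1978), 61--85.

\bibitem{G26} E. Glasner, \textit{On jointly transitive commuting minimal
homeomorphisms}, arXiv:2607.05161.

\bibitem{GTWZ} E. Glasner, T. Tsankov, B. Weiss and A. Zucker, \textit{Bernoulli
disjointness}, Duke Math. J. 170 (2021), 615--651.

\bibitem{HSY} W. Huang, S. Shao and X. Ye, \textit{Multiply minimal points for the
product of iterates}, Israel J. Math. 251 (2022), 541--565; arXiv:2103.16759.

\bibitem{LO} Z. Lin and K. Ouyang, \textit{Minimal PI-systems with all points are
multiply minimal}, arXiv:2511.15335.

\end{thebibliography}

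\end{document}
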